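\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\CO{\mathcal O}\def\CS{\mathcal S}\def\CH{\mathcal H}
\def\cW{\mathcal W}\def\CF{\mathcal F}\def\CB{\mathcal B}
\def\fs{\mathfrak s}\def\fP{\mathfrak P}\def\fm{\mathfrak m}\def\fp{\mathfrak p}
\def\fh{\mathfrak h}\def\fb{\mathfrak b}\def\fu{\mathfrak u}
\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\REnd{\mathrm{REnd}}
\def\Rep{\mathcal{R}ep}\def\IndCoh{\mathrm{IndCoh}}
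\def\Ad{\mathrm{Ad}}\def\Fr{\mathrm{Fr}}\def\LLC{\mathrm{LLC}}\def\ind{\mathrm{ind}}

\begin{document}

\title[Existence and rigidity of the generic correspondence]{A generic categorical correspondence for arbitrary quasi-split groups: existence and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every generic Bernstein block of every quasi-split $p$-adic group $G$, we construct a stack and a fully faithful functor from the block to ind-coherent sheaves on that stack. The functor sends the Whittaker module to the structure sheaf and respects parabolic induction. The stack is built from Harish-Chandra's $\mu$-function, and is a finite quotient of the stack of unipotent $L$-parameters of an unramified group. No local Langlands correspondence is assumed, and $p$ is arbitrary.

We also prove that any functor with these two compatibilities is automatically fully faithful and unique, and we determine exactly when one exists. It follows that the hypotheses under which Helm, Solleveld and Xu construct their functor are necessary, and that their functor is the only one. We do not relate our stack to $L$-parameters of $G$ itself in cases where the classical correspondence is unknown.
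\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main results}
Let $G$ be a quasi-split connected reductive group over a finite extension $F$ of $\QQ_p$, with a fixed Whittaker datum. Each standard Levi subgroup $L$ has a Whittaker module $\cW_L$ and a stack of $L$-parameters $X_{{}^LL}$. The categorical form of the local Langlands correspondence \cite{Hel,BZCHN,FS} contains the following prediction.

\begin{conj}\label{conj}
There are fully faithful functors $\LLC_L:\Rep(L)\to\IndCoh(X_{{}^LL})$ such that
\begin{enumerate}
\item $\LLC_L(\cW_L)$ is the structure sheaf;
\item $\LLC_G\circ i_{\overline Q}^G\cong(\pi_Q)_*r_Q^*\circ\LLC_L$ for each standard parabolic $Q$ with Levi factor $L$, where $r_Q$ and $\pi_Q$ are the maps from $X_{{}^LQ}$ to $X_{{}^LL}$ and $X_{{}^LG}$.
\end{enumerate}
\end{conj}

Let $\fs=[M,\sigma]$ be an inertial class with $\sigma$ generic. Helm, Solleveld and Xu \cite{HSX} construct such a functor on the block $\Rep(G)_\fs$, provided that $\sigma$ comes with a supercuspidal parameter $\phi$ that is \emph{Langlands compatible} with it. This means that $\sigma$ and $\phi$ behave alike under unramified twists and the Weyl group, and that the poles of the $\mu$-function are those of the adjoint $L$-value. They obtain $\phi$ from the classical correspondence, for classical groups, some related groups, and $G_2$. Two questions remain. What survives for the other groups, such as $E_8$ in small residue characteristic? And do (1) and (2) force both the hypothesis and the functor?

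We work with a class of stacks that contains every connected component of every $X_{{}^LG}$. A \emph{parameter stack} has the form
\[
X=\{(x,N)\in H\theta\times\mathrm{Lie}(H):\Ad(x)N=q^{-1}N\}/C,
\]
where $C$ is a complex reductive group with identity component $H$, and $\theta$ is a suitable automorphism (Definition~\ref{def:datum}). It carries a coherent Springer sheaf $\CS$, on which the functions on a torus torsor $\Omega_X$ act.

On the automorphic side, let $P$ be the standard parabolic with Levi factor $M$. The block has the progenerator $\Pi=i_{\overline P}^G\cW_M^\fs$, where a superscript $\fs$ denotes projection to the block. The functions on the variety $\Omega_\fs$ of unramified twists of $\sigma$ act on $\Pi$.

Given an isomorphism $\iota:\Omega_\fs\to\Omega_X$, call a colimit-preserving functor $\CF:\Rep(G)_\fs\to\IndCoh(X)$ \emph{normalized} if
\[
\CF(\cW_G^\fs)\cong\CO_X\qquad\text{and}\qquad\CF(\Pi)\cong\CS\ \text{ linearly over }\CC[\Omega_\fs].
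\]
These are condition (1), and condition (2) for $Q=P$. Full faithfulness is not part of the definition.

\begin{thm}[Existence]\label{thm:A}
Let $G$ be any quasi-split group over $F$, and let $\fs$ be any generic inertial class. The $\mu$-function of $\fs$ determines an unramified group $G_\fs$ over $F$, and an action of a finite group $R$ on the stack $X^1_{{}^LG_\fs}$ of its unipotent $L$-parameters. The quotient $X_\fs=X^1_{{}^LG_\fs}/R$ is a parameter stack with $\Omega_{X_\fs}=\Omega_\fs$, and there is a fully faithful functor
\[
\Rep(G)_\fs\hookrightarrow\IndCoh(X_\fs).
\]
It sends $\cW_G^\fs$ to $\CO_{X_\fs}$, and it is compatible with parabolic induction from every standard Levi subgroup containing $M$.
\end{thm}

To both $\fs$ and $X$ we attach a \emph{Plancherel datum} $(\Omega,W,Z,D)$. For $\fs$, the group $W$ is the stabilizer of $\Omega_\fs$ in $N_G(M)/M$, the divisor $Z$ is the zero locus of $\mu$, and $D$ is the positive half of its polar locus.

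\begin{thm}[Rigidity]\label{thm:B}
Let $\fs$ be generic, let $X$ be a parameter stack, and let $\iota:\Omega_\fs\to\Omega_X$ be an isomorphism of varieties. A normalized functor exists if and only if $\iota$ is an isomorphism of Plancherel data. When it exists, it is unique up to isomorphism, fully faithful, and compatible with parabolic induction from every standard Levi subgroup containing $M$.
\end{thm}

\begin{cor}\label{cor:C}
Let $\phi$ be a supercuspidal parameter for $M$ with the same stabilizer as $\sigma$ under unramified twists, and let $\iota$ match the twists of $\sigma$ and of $\phi$. A normalized functor $\Rep(G)_\fs\to\IndCoh(X^\phi_{{}^LG})$ exists if and only if $\sigma$ and $\phi$ are Langlands compatible in the sense of \cite[Definition 5.4]{HSX}. It is then unique and fully faithful.
\end{cor}

Thus any two constructions of the correspondence agree on a generic block as soon as they satisfy (1) and (2) and attach the same supercuspidal parameters to the twists of $\sigma$.

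\begin{remark}
These results fall short of Conjecture~\ref{conj} for arbitrary groups. We do not attach a parameter $W_F\to{}^LM$ to $\sigma$, so the target in Theorem~\ref{thm:A} is $X_\fs$ and not $X_{{}^LG}$. By Corollary~\ref{cor:C}, passing to a component $X^\phi_{{}^LG}$ requires precisely a Langlands compatible parameter. Non-generic blocks are not treated.
\end{remark}

\subsection{Strategy and further technical results}
We do not compare presentations of Hecke algebras. Put $A=\CC[\Omega]$. The algebra $\End(\Pi)$ acts on $\Hom(\cW_G^\fs,\Pi)=A$, and $\End(\CS)$ acts on $\Hom(\CO_X,\CS)=A$. Both images have the same description.

\begin{thm}[Theorems~\ref{thm:spectral} and \ref{thm:automorphic}]
Each of $\End(\Pi)$ and $\End(\CS)$ is the algebra of operators $\sum_{w\in W}h_ww$, with $h_w$ regular away from $Z$, that preserve both $A$ and the ideal of $D$.
\end{thm}

This description handles disconnected centralizers and $R$-groups without further work. It also explains rigidity. An inclusion of two such algebras can only enlarge $Z$ and shrink $D$, whereas $Z$ and $D$ always have the same number of components.

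For Theorem~\ref{thm:A} we must show that the Plancherel datum of $\fs$ comes from a Dynkin diagram with an automorphism. This follows from an integrality property of reducibility points (Proposition~\ref{prop:integrality}), which we deduce from Shahidi's work without case analysis.

\subsection{Relation to other work}
Conjecture~\ref{conj} is known for $\mathrm{GL}_n$ and for Iwahori blocks of split groups \cite{BZCHN}, and Zhu \cite{Zhu} constructs the embedding in depth zero for unramified groups. The ``if'' direction of Corollary~\ref{cor:C} is \cite[Theorem 7.1]{HSX}. Like that paper, we take the unipotent case as input, but we do not need its compatibility with automorphisms or with parabolic induction. Bertoloni Meli and Koshikawa \cite{BMK} describe the spectral category for all quasi-split groups, without comparing it to representations.

Hansen and Mann \cite{HM} assume compatibility with Eisenstein series and use it to identify the Fargues--Scholze functor for $\mathrm{GL}_n$ with the functor of \cite{BZCHN}. That argument is the closest precedent for Theorem~\ref{thm:B}.

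Describing Hecke algebras by zeros and residues is an idea of Ginzburg, Kapranov and Vasserot \cite{GKV}, and the triangularity argument in \S\ref{sec:aut} is theirs. The presentation of $\End(\Pi)$ is due to Heiermann \cite{Hei} and Solleveld \cite{Sol}. The Whittaker module was computed as a Hecke module by Chan--Savin \cite{CS} and Opdam--Solleveld \cite{OS}. Heiermann and Opdam \cite{HO} obtained, case by case, a constraint on reducibility points that is closely related to Proposition~\ref{prop:integrality}(2). Theorem~\ref{thm:realization} is a precise form, for generic blocks, of Lusztig's conjecture on Hecke algebra parameters; many cases of that conjecture are proved in \cite{Sol2}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} introduces Plancherel data and proves the algebraic form of rigidity. Sections~\ref{sec:spec} and \ref{sec:aut} compute the two endomorphism algebras. Section~\ref{sec:red} constructs $X_\fs$, and Section~\ref{sec:main} deduces the main results.

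\subsection{Notation and conventions}
The residue field of $F$ has $q$ elements. Class field theory sends a geometric Frobenius $\Fr$ to a uniformizer, and monodromy operators satisfy $\Ad(\Fr)N=q^{-1}N$. With these conventions the opposite parabolic appears in Conjecture~\ref{conj}(2), as in \cite{Hel,HM}; the paper \cite{HSX} writes $i_Q^G$ there. Parabolic induction is normalized. We use the same letter for an $F$-group and its $F$-points.

The categories $\Rep(G)$ and $\IndCoh(X)$ are $\CC$-linear stable $\infty$-categories, and functors between them are $\CC$-linear and derived. We write $\REnd$ for derived endomorphisms, and $\Hom$, $\End$ for morphisms of degree zero. A colimit-preserving functor out of the derived category of right modules over a ring $E$ amounts to an object $\CS$ with an algebra map $E\to\REnd(\CS)$. If $\REnd(\CS)$ lies in degree zero, this is just a ring homomorphism. The functor is fully faithful if $\CS$ is compact and the map is an isomorphism.

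\section{Preliminaries}\label{sec:prelim}

\subsection{Plancherel data}
Let $\Omega$ be a torsor under a complex torus. Its coordinate ring $A$ is factorial; let $K$ be its fraction field. For a reduced divisor $D$, write $I_D$ for its ideal and $|D|$ for its number of irreducible components.

\begin{definition}
A \emph{Plancherel datum} $\fP=(\Omega,W,Z,D)$ consists of a finite group $W$ of automorphisms of $\Omega$ and two reduced divisors such that:
\begin{enumerate}
\item[(P1)] $Z$ is $W$-stable. Every component of $Z$, and no component of $D$, is fixed pointwise by a nontrivial element of $W$.
\item[(P2)] $|Z|=|D|$. For some $w_0\in W$, the divisors $D$ and $w_0D$ have no common component and their union is $WD=\bigcup_wwD$.
\end{enumerate}
The algebra $K\rtimes W=\End_{K^W}(K)$ acts on $K$, and we put
\[
\CH(\fP)=\Big\{h=\sum_wh_ww\in K\rtimes W:\ h_w\text{ is regular outside }Z,\ \ h(A)\subset A,\ \ h(I_D)\subset I_D\Big\}.
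\]
\end{definition}

This is a finite $A^W$-algebra containing $A$, and it spans $K\rtimes W$ over $K$. Its defining conditions can be checked along one prime divisor of $\Omega$ at a time. Hence it is the intersection of its localizations at the height one primes $\fp$ of $A^W$, and each localization is cut out by the conditions along the divisors above $\fp$.

The pointwise stabilizer in $W$ of a prime divisor has order at most two. Indeed, the determinant on the character lattice embeds it in $\{\pm1\}$.

\begin{lemma}\label{lem:coeff}
Let $h=\sum h_ww$ have coefficients regular outside $Z$, and suppose $h(A)\subset A$.
\begin{enumerate}
\item $h\in\CH(\fP)$ if and only if each $h_w$ vanishes on the components of $D$ not contained in $wD$.
\item Let $Y$ be a component of $Z$, fixed pointwise by $s\ne1$. Then $h_w$ has at most a simple pole along $Y$, and $h_w+h_{sw}$ has none.
\end{enumerate}
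\end{lemma}

\begin{proof}
(1) Let $d$ generate $I_D$, and let $y$ be a general point of a component of $D$. Then
\[
h(da)(y)=\sum_wh_w(y)\,d(w^{-1}y)\,a(w^{-1}y).
\]
The points $w^{-1}y$ are distinct. So this vanishes for all $a\in A$ exactly when every product $h_w(y)d(w^{-1}y)$ does.

(2) Let $z$ generate $I_Y$ and put $\partial=z^{-1}(1-s)$. Write $h=\sum(g_w+g'_w\partial)w$, summing over representatives of $\{1,s\}\backslash W$. Here $g_w=h_w+h_{sw}$ and $g_w'=-zh_{sw}$. Suppose that one of these has a pole along $Y$. Multiply $h$ by the least power of $z$ that clears all such poles, and evaluate at a general point $y\in Y$. We obtain a nontrivial linear relation among the functionals $a\mapsto w(a)(y)$ and $a\mapsto\partial w(a)(y)$. But these are the values and nonzero directional derivatives at distinct points, so they are independent.
\end{proof}

\subsection{Algebraic rigidity}

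\begin{prop}\label{prop:rigid}
Let $\fP$ and $\fP'=(\Omega,W',Z',D')$ be Plancherel data on the same $\Omega$, with algebras $\CH$ and $\CH'$. Let $f:\CH\to\CH'$ be a ring homomorphism that is the identity on $A$. Let $u\in A$, and suppose that $h'\otimes a\mapsto h'(ua)$ is a well-defined isomorphism $\CH'\otimes_\CH A\to A$. Then $\fP=\fP'$, the element $u$ is a unit, and $f(h)=uhu^{-1}$.
\end{prop}

\begin{proof}
Surjectivity says that $\CH'(uA)=A$, so $u\neq0$. We have $f(h)(ua)=uh(a)$ for all $a\in A$. Distinct automorphisms of $A$ are linearly independent over $K$, so $f(h)=uhu^{-1}$ and $W\subset W'$. Applying $K\otimes_A-$ to the given isomorphism yields $(K\rtimes W')\otimes_{K\rtimes W}K\cong K$. Comparing dimensions gives $W=W'$.

Let $Y$ be a component of $Z$, and take $z,s,d$ as in the proof of Lemma~\ref{lem:coeff}. Then $h=dz^{-1}(1-s)$ lies in $\CH$. The coefficient of $1$ in $uhu^{-1}$ is $d/z$, which has a pole along $Y$. Thus $Z\subset Z'$.

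Now let $\mathcal Y$ be a $W$-orbit of components of $WD'$. By Lemma~\ref{lem:coeff}(1), the functions vanishing on all members of $\mathcal Y$ that lie in $D'$ form a proper $\CH'$-stable ideal. It cannot contain $u$. So we can choose $Y\in\mathcal Y$, contained in $D'$, on which $u$ does not vanish identically.

Let $Y_1=w^{-1}Y$ be any member of $\mathcal Y$ not contained in $D'$; one exists by (P2). Let $g$ generate the ideal of the components of $D$ not contained in $wD$. Then $gw\in\CH$, and hence $ug\,w(u)^{-1}w\in\CH'$. The coefficient of this element vanishes on $Y$ by Lemma~\ref{lem:coeff}(1), so $g$ vanishes on $Y$. In other words, $Y\subset D$ and $Y_1\not\subset D$.

We have shown that $WD'\subset WD$, and that a component of $WD'$ outside $D'$ is also outside $D$. By (P2),
\[
|Z|\le|Z'|=|D'|\le|D|=|Z|.
\]
Therefore $Z=Z'$ and $WD=WD'$. It follows that $D\subset D'$, and so $D=D'$.

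Finally, $u\CH u^{-1}\subset\CH$, so the algebras $u^{-n}\CH u^n$ form an increasing chain of $A^W$-orders in the matrix algebra $K\rtimes W$. As $A^W$ is normal, they all lie in the dual lattice of $\CH$ for the trace form. The chain therefore stabilizes, and $u\CH u^{-1}=\CH$. Hence $A=\CH(uA)=uA$.
\end{proof}

\section{The spectral side}\label{sec:spec}

\subsection{Parameter stacks}

\begin{definition}\label{def:datum}
A \emph{parameter datum} $(C,\theta)$ consists of a complex linear algebraic group $C$ with reductive identity component $H$, and an automorphism $\theta$ of $C$. We require that $\theta$ act trivially on $\pi_0(C)$, and that $\theta|_H$ have finite order and preserve a given pinning. We denote the Borel pair of this pinning by $(B,T)$.
\end{definition}

The group $C$ acts by conjugation on $H\theta\subset C\rtimes\langle\theta\rangle$. Put $S=(T^\theta)^\circ$. This torus contains regular elements of $H$, so its centralizers in $H$ and $H\theta$ are $T$ and $T\theta$. Let $C_T=Z_C(S)$ and $C_B=C_TB$. Write $\fh,\fb,\fu$ for the Lie algebras of $H$, $B$ and the unipotent radical of $B$. Define
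\begin{align*}
X&=\{(x,N)\in H\theta\times\fh:\Ad(x)N=q^{-1}N\}/C,\\
X_B&=\{(x,N)\in B\theta\times\fb:\Ad(x)N=q^{-1}N\}/C_B,
\end{align*}
where the equations are imposed in the derived sense. The stack $X$ is classical. The map $\pi:X_B\to X$ is proper, and the \emph{coherent Springer sheaf} is $\CS=\pi_*\CO_{X_B}$. If $C=H$, then $X$ is the stack of unipotent parameters of the unramified group dual to $(H,\theta)$.

Let $\Omega_X=T\theta/\!/C_T$ and $W=N_C(S)/C_T$. Then $S$ acts transitively on $\Omega_X$ with finite stabilizers, and $W$ acts faithfully. The twisted Chevalley theorem \cite[\S6]{Bor} gives $\CC[H\theta]^C=A^W$, where $A=\CC[\Omega_X]$.

We recall some standard facts about folding \cite{Ste}. For a ray $\alpha$ in $X^*(S)_\RR$ containing the restriction of a root, let $\fu_\alpha$ be the sum of the corresponding root spaces. The $\theta$-fixed part of the Weyl group of $H$ has $\theta$-fixed representatives, and it is generated by reflections $s_\alpha$. Under this group, every ray is conjugate to the ray of a $\theta$-orbit of simple roots. If that orbit has $n_\alpha$ elements with sum $\lambda_\alpha$, then
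\begin{equation}\label{eq:det}
\det\big(1-z\Ad(t\theta)\mid\fu_\alpha\big)=
\begin{cases}
1-z^{n_\alpha}\lambda_\alpha(t)&\text{if its roots are orthogonal,}\\
(1-z^{n_\alpha}\lambda_\alpha(t))(1+z^{n_\alpha/2}\lambda_\alpha(t))&\text{if they form copies of }A_2.
\end{cases}
\end{equation}
The plus sign occurs because the pinned involution of $A_2$ negates the highest root vector. The left side is $C_T$-invariant, so $\lambda_\alpha$ descends to $\Omega_X$.

Let $Z_\alpha$ and $D_\alpha$ be the zero loci in $\Omega_X$ of \eqref{eq:det} at $z=1$ and $z=q$. Put $Z=\bigcup_\alpha Z_\alpha$ and $D=\bigcup_{\alpha>0}D_\alpha$.

Then $\fP_X=(\Omega_X,W,Z,D)$ is a Plancherel datum. Indeed, a point of $T\theta$ above $Z$ has non-abelian connected centralizer, whose Weyl group fixes it. Only $s_\alpha$ could fix a component of $D_\alpha$ pointwise, but $s_\alpha D_\alpha=D_{-\alpha}$ is disjoint from $D_\alpha$. This gives (P1), and (P2) follows from \eqref{eq:det}.

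\begin{example}\label{ex}
Let $\phi$ be a supercuspidal parameter for $M$. By \cite[\S\S4.1--4.3]{HSX}, the component $X^\phi_{{}^LG}$ is a parameter stack. Here $H$ is the connected centralizer of $\phi(I_F)$, and $\theta=\Ad\,\phi(\Fr)$ after an unramified twist of $\phi$. The group $C$ is the union of the $\theta$-stable components of the full centralizer. One has $S=Z(\widehat M)^{W_F,\circ}$ and $X_B=X^\phi_{{}^LP}$. The variety $\Omega_X$ consists of the classes of unramified twists of $\phi$, and $W$ is its stabilizer in $N_{\widehat G}({}^LM)/\widehat M$. Finally, $D_\alpha\cup D_{-\alpha}$ is the polar locus of $L(1,\Ad)$ for the corresponding Levi subgroup minimally containing ${}^LM$.
\end{example}

\subsection{The coherent Springer sheaf}
We use the unipotent correspondence in the following form.

\begin{thm}[{\cite[Theorem 5.3]{Zhu}; see \cite[Theorem 3.2(1),(2)]{HSX}}]\label{thm:zhu}
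Suppose $C=H$, and let $G'$ be the unramified group dual to $(H,\theta)$, with Iwahori subgroup $I$. There is a fully faithful functor from the principal block of $G'$ to $\IndCoh(X)$ taking $\ind_I^{G'}1$ to $\CS$ and the Whittaker module to $\CO_X$.
\end{thm}

\begin{lemma}\label{lem:basic}
For every parameter datum:
\begin{enumerate}
\item $\Gamma(X,\CO_X)=A^W$ and $R\Gamma(X,\CS)=A$;
\item $\REnd(\CS)$ lies in degree zero, and is a reflexive $A^W$-module;
\item $\CO_X$ is a direct summand of $\CS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $n$ be the order of $\theta|_H$. The element $x^n\theta^{-n}\in H$ fixes $x$ and scales $N$ by $q^{-n}$. So invariant functions have degree zero in $N$, which gives the first equality.

For the second, grade by a regular dominant cocharacter of $S$. The Koszul complex defining $X_B$ has weights $\le0$, and $\fu^*$ has weights $<0$. So only the weight zero part of the Koszul complex contributes to $C_B$-cohomology. That part is quasi-isomorphic to $\CC[T\theta]$, because $q^{-1}$ is not an eigenvalue of $\theta$.

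(2) Let $X^\circ$ and $\CS^\circ$ be attached to $(H,\theta)$. The map $X^\circ\to X$ is a $\pi_0(C)$-torsor. Every component of $C$ contains an element normalizing $B$, so $\CS$ pulls back to a sum of copies of $\CS^\circ$, one for each component of $C/C_B$. By Theorem~\ref{thm:zhu}, $\REnd(\CS)$ is therefore an $A^W$-module direct summand of a matrix algebra over an Iwahori--Hecke algebra $\CH^\circ$.

By the Bernstein presentation, $\CH^\circ$ is maximal Cohen--Macaulay over its center. It is finite over $A^W$, by coherence and (1), and $A^W$ injects into its center. So $\CH^\circ$ is maximal Cohen--Macaulay over the normal domain $A^W$, and hence reflexive.

(3) By Theorem~\ref{thm:zhu} there is a split injection $\CO_{X^\circ}\to(\CS^\circ)^{\oplus m}$. By (1) it factors through the unit map $\CO_{X^\circ}\to\CS^\circ$, which is therefore split. So the unit $\CO_X\to\CS$ splits on $X^\circ$, and we may average a retraction over $\pi_0(C)$.
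\end{proof}

\begin{thm}\label{thm:spectral}
The action on $\Gamma(X,\CS)=A$ identifies $\End(\CS)$ with $\CH(\fP_X)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}(2), it suffices to prove this after localizing at a prime $\fp$ of $A^W$ of height at most one.

\emph{Case 1: $\fp$ is not in the image of $Z$.}
Let $T\theta^r$ be the preimage of $\Omega_X\setminus Z$. Its points have connected centralizer $S$. Over the complement of $Z$ we therefore have
\[
H\theta=C\times^{N_C(S)}T\theta^r,\qquad B\theta=C_B\times^{C_T}T\theta^r.
\]
So $X$ has the $W$-torsor $X'=\{(x,N):x\in T\theta^r\}/C_T$, and $X_B$ is the locus $N\in\fb$ in $X'$. After localizing at $\fp$, the $q^{-1}$-eigenspace of $x$ is nonzero only along divisors, where it is a line by \eqref{eq:det}. Thus $X_B$ has the expected dimension and is classical. We get
\[
\End(\CS)=\bigoplus_{w\in W}\Hom_{X'}(\CO_{wX_B},\CO_{X_B}).
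\]

An element of the $w$-th summand is a function $f\in A_\fp$ that annihilates the image in $\CO_{X_B}$ of the ideal of $wX_B$. It acts on $A_\fp$ as $fw$. That image is generated by the linear forms on the spaces $\fu_\alpha$ with $\alpha>0>w^{-1}\alpha$. Over $\CC[T\theta^r]$, the forms on $\fu_\alpha$ span the cokernel of the transpose of $\Ad(x)-q^{-1}$. Since the determinant \eqref{eq:det} is reduced, the annihilator of this cokernel is the ideal of $D_\alpha$.

So the condition on $f$ is that it vanish on the components of $D$ not contained in $wD$. By Lemma~\ref{lem:coeff}(1), this describes $\CH(\fP_X)_\fp$.

\emph{Case 2: $\fp$ is the image of a component $Y$ of $Z$.}
Here $\CH(\fP_X)_\fp=\End_{A^W}(A)_\fp$. Choose $y\in Y\setminus WD$ with stabilizer $\{1,s\}$, and a lift $x\in T\theta$. Near the image of $y$, the ring $A$ is free over $A^W$, and the equations force $N=0$. It suffices to show that the evaluation map
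\[
e:\CO_X\otimes_{A^W}A\to\CS
\]
is an isomorphism there. Its cone is coherent, and the orbit of $x$ is the unique closed orbit above the image of $y$. So we need only check the derived fibre at $x$.

Let $H_x=Z_H(x)^\circ$, a reductive group with maximal torus $S$ and Weyl group $\{1,s\}$. Put $\CB=C/C_B$. The fibres of $\pi$ are the fixed schemes of elements of $H\theta$ on $\CB$. The fixed locus $\CB^x$ is a disjoint union of flag varieties of $H_x$. Its $S$-fixed points are indexed by $W$, so its components are indexed by $\{1,s\}\backslash W$.

Pull $\pi$ back along $H_x\to H\theta$, $g\mapsto gx$. The operator $1-x$ is invertible on the normal bundle of $\CB^x$. So over a neighbourhood of $g=1$, the pullback is
\[
\{(g,b)\in H_x\times\CB^x:gb=b\},
\]
a disjoint union of Grothendieck--Springer resolutions of $H_x$. Near $1$, the direct image of the structure sheaf of each of them is $\CO_{H_x}\otimes_{\CC[S]^s}\CC[S]$. The component indexed by $w$ maps to $\Omega_X$ through the \'etale map $S\to\Omega_X$, $t\mapsto w^{-1}(ty)$.

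Hence the fibre of $\CS$ at $x$ is the product, over $y'\in Wy$, of the two-dimensional coinvariant algebras of $\Omega_X$ at $y'$. This is the fibre of $A$ over $A^W$, and $e$ induces the identification.
\end{proof}

\section{The automorphic side}\label{sec:aut}

\subsection{The Plancherel datum of a block}
Fix a generic class $\fs=[M,\sigma]$. Write $\Omega=\Omega_\fs$, $A=\CC[\Omega]$ and $\cW=\cW_G^\fs$. Let $\sigma_y$ be the representation given by $y\in\Omega$.

The following facts go back to Bernstein and Bushnell--Henniart \cite{BH}; see \cite[\S2.2, \S6.1]{HSX}. The representation $\cW$ is finitely generated and projective, and $\Pi$ is a progenerator of the block. One has $\End_M(\cW_M^\fs)=A$, and $\Pi_y:=\Pi/\fm_y\Pi$ is $i_{\overline P}^G\sigma_y$. Finally $r_{\overline P}^G\cW_G\cong\cW_M$, so that
\begin{equation}\label{eq:whit}
\Hom_G(\cW,\Pi)=A.
\end{equation}

Each reduced root $\alpha$ of the split center of $M$ gives a Levi subgroup $M_\alpha$ in which $M$ is maximal, and a rational function $\mu_\alpha$ on $\Omega$. Let $\Sigma$ be the set of $\alpha$ with $\mu_\alpha$ non-constant, with positivity defined by $P$. Let $W$ be the stabilizer of $\Omega$ in $N_G(M)/M$; it permutes the $\mu_\alpha$. We recall results of Harish-Chandra and Silberger, in the form given in \cite[\S3]{Sol}.

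If $\mu_\alpha$ has a zero, then $N_{M_\alpha}(M)/M$ has a nontrivial element $s_\alpha$, which fixes every zero of $\mu_\alpha$. A suitable unitary base point makes $\Omega$ a torus, with character lattice $\Lambda$. There is a reduced root system $\{\xi_\alpha\}_{\alpha\in\Sigma}$ in $\Lambda$ whose Weyl group $W_0$ is generated by the $s_\alpha$ and fixes the base point. We have $W=W_0\rtimes R$, where $R$ is the stabilizer of the set $\Delta$ of simple roots. Up to a constant,
\begin{equation}\label{eq:mu}
\mu_\alpha=\prod_{\epsilon=\pm1}\frac{(1-\xi_\alpha^\epsilon)(1+\xi_\alpha^\epsilon)}{(1-q^{t_\alpha}\xi_\alpha^\epsilon)(1+q^{t^*_\alpha}\xi_\alpha^\epsilon)},\qquad t_\alpha\ge t_\alpha^*\ge0,\quad t_\alpha>0.
\end{equation}
We fix the sign of $\xi_\alpha$ by asking that $|\xi_\alpha(y)|<1$ when the real exponent of $\sigma_y$ is positive on $\alpha^\vee$.

Let $Z_\alpha$ be the reduced zero divisor of $\mu_\alpha$, and let $D_\alpha$ be the part of its polar divisor where $|\xi_\alpha|<1$. Put $Z=\bigcup_\alpha Z_\alpha$ and $D=\bigcup_{\alpha>0}D_\alpha$. As on the spectral side, $\fP_\fs=(\Omega,W,Z,D)$ is a Plancherel datum.

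\subsection{The endomorphism algebra}
Put $E=\End_G(\Pi)$. We need two further results.

The first is \cite[Theorem 10.9]{Sol}, which applies because $\sigma$ is generic; see \cite[Theorem 6.3]{HSX}. The left $A$-module $E$ has a basis $T_wJ_r$, with $w\in W_0$ and $r\in R$. The $J_r$ are invertible and satisfy $J_raJ_r^{-1}=r(a)$. The $T_w$ and $A$ span the affine Hecke algebra with roots $\xi_\alpha$ and parameters $q^{t_\alpha},q^{t_\alpha^*}$. In particular, $T_w$ is a product of generators $T_\alpha$ along a reduced expression. The Bernstein and quadratic relations say that for each $\alpha\in\Delta$ there is $a_\alpha\in K$, with polar divisor $Z_\alpha$, such that $\tau_\alpha=T_\alpha-a_\alpha$ satisfies
\begin{equation}\label{eq:tau}
\tau_\alpha a=s_\alpha(a)\tau_\alpha,\qquad\tau_\alpha^2\in\CC^\times\mu_\alpha^{-1}.
\end{equation}

The second is \cite[Theorem 8.1]{Sha}. At a pole of $\mu_\alpha$, the standard module of $M_\alpha$ induced from $\sigma_y$ has length two. Its irreducible subrepresentation is generic, and its Langlands quotient is not generic for any Whittaker datum.

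\begin{thm}\label{thm:automorphic}
The action on \eqref{eq:whit} identifies $E$ with $\CH(\fP_\fs)$.
\end{thm}

\begin{proof}
Since $A^W$ is central in $E$, the action gives a homomorphism $E\to K\rtimes W$. It sends $J_r$ to $r$ times a unit of $A$. By \eqref{eq:tau} it sends $T_\alpha$ to $a_\alpha+b_\alpha s_\alpha$, where $b_\alpha s_\alpha(b_\alpha)\in\CC^\times\mu_\alpha^{-1}$. We claim that
\begin{equation}\label{eq:b}
\mathrm{div}(b_\alpha)=D_\alpha-Z_\alpha.
\end{equation}
As $a_\alpha+b_\alpha=T_\alpha(1)$ lies in $A$, the polar divisor of $b_\alpha$ is $Z_\alpha$. Its zero divisor $D'$ then satisfies $D'+s_\alpha D'=D_\alpha+D_{-\alpha}$. So it is enough to show that $b_\alpha(y)\ne0$ for a general point $y$ of any component of $D_{-\alpha}$.

Choose a parabolic subgroup $Q$ with Levi factor $M_\alpha$, and let $P_1\subset Q$ be the preimage of $\overline P\cap M_\alpha$. The standard intertwining operator from $\overline P$ to $P_1$ is a product of rank one operators attached to roots other than $\pm\alpha$. It is therefore regular and invertible at $y$ and at $s_\alpha y$ \cite[\S IV]{Wal}.

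Thus $\Pi_y$ is induced from a standard module of $M_\alpha$. Let $\delta$ be the generic subrepresentation of that module. It is a quotient of the representation of $M_\alpha$ induced from $\sigma_{s_\alpha y}$, so we have maps
\[
\Pi_{s_\alpha y}\twoheadrightarrow i_Q^G\delta\hookrightarrow\Pi_y.
\]
By Rodier's heredity theorem, the cokernel has no generic constituent. Hence the composite is nonzero on $\Hom(\cW,-)$. The point $y$ has trivial stabilizer in $W$, so by the geometric lemma this composite spans $\Hom_G(\Pi_{s_\alpha y},\Pi_y)$.

Now take $g\in A^W$ vanishing on $Z$ but not at $y$. The element $g\tau_\alpha\in E$ induces a map $\Pi_{s_\alpha y}\to\Pi_y$, which is nonzero because $g\tau_\alpha\notin\fm_yE$. On $\Hom(\cW,-)$ it is multiplication by $g(y)b_\alpha(y)$. So $b_\alpha(y)\neq0$, and \eqref{eq:b} follows.

By \eqref{eq:b} and Lemma~\ref{lem:coeff}(1), the generators of $E$ map into $\CH(\fP_\fs)$. For $v\in W$, let $N(v)=\{\alpha>0:v^{-1}\alpha<0\}$, and call $|N(v)|$ the length of $v$. For $v=wr$, the image of $T_wJ_r$ is $c_vv$ plus terms of smaller length, where
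\[
\mathrm{div}(c_v)=\sum_{\alpha\in N(v)}(D_\alpha-Z_\alpha).
\]
In particular, $E\to\CH(\fP_\fs)$ is injective.

For surjectivity, let $h\in\CH(\fP_\fs)$, and let $v$ have maximal length among the elements with $h_v\ne0$. By Lemma~\ref{lem:coeff}, $h_v$ vanishes on $D_\alpha$ for $\alpha\in N(v)$, and has at most simple poles along $Z$. If $\alpha>0$ is not in $N(v)$, then $s_\alpha v$ is longer than $v$. So $h_{s_\alpha v}=0$, and $h_v$ has no pole along $Z_\alpha$. Hence $h_v\in Ac_v$. Subtracting an element of $E$ removes this term, and we conclude by induction.
\end{proof}

\section{Reduction to an unramified group}\label{sec:red}

The aim of this section is the following result.

\begin{thm}\label{thm:realization}
For every generic $\fs$ there is a parameter datum of the form $(H\rtimes R,\theta)$ whose Plancherel datum is $\fP_\fs$.
\end{thm}

\subsection{Integrality of reducibility points}
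Let $X_F^*(M)$ be the lattice of $F$-rational characters of $M$, and let $\widehat\Lambda$ be its dual. We write lattices additively. Identify $\Lambda_\RR$ with $\widehat\Lambda_\RR$ so that twisting by $|\nu|$, for $\nu\in X_F^*(M)\otimes\CC$, multiplies $\xi\in\Lambda$ by $q^{-\langle\nu,\xi\rangle}$.

Fix $\alpha\in\Sigma$. The absolute coroots in the unipotent radical of $M_\alpha$ determined by $\alpha$ have images $\gamma,2\gamma,\dots,m\gamma$ in $\widehat\Lambda$. Let $r_i$ be the representation of ${}^LM$ on the sum of the dual root spaces with image $i\gamma$. Choose $\nu\in X_F^*(M)_\RR$ with $\langle\nu,\gamma\rangle=1$.

We use two results of Shahidi about a unitary generic supercuspidal representation $\sigma$.

First, $L(s,\sigma,r_i)=\prod_{a\in\mathcal A_i}(1-aq^{-s})^{-1}$ for a finite multiset $\mathcal A_i$ of complex numbers of modulus one. Up to a constant,
\begin{equation}\label{eq:LS}
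\mu_\alpha(\sigma\otimes|\nu|^s)=\prod_i\prod_{a\in\mathcal A_i}\frac{(1-aq^{-is})(1-a^{-1}q^{is})}{(1-aq^{-1-is})(1-a^{-1}q^{-1+is})}.
\end{equation}
See \cite[Corollary 3.6 and Proposition 7.3]{Sha}. The factors in \eqref{eq:LS} cannot cancel, since the zeros lie on the imaginary axis and the poles do not.

Second, the coroots of $M_\alpha$ with image in $\ZZ i\gamma$ are the coroots of a quasi-split endoscopic group $G_i$, which again has $M$ as a maximal Levi subgroup. The factor $L(s,\sigma,r_i)$ is the first $L$-factor, relative to $G_i$, of a generic supercuspidal representation of this Levi subgroup. This is the inductive step in the construction of the factors \cite[Theorem 3.5 and Proposition 4.1]{Sha}; see also \cite{Art}. Only the root system of $G_i$ and its Galois action will matter, so character twists and changes of center are harmless.

\begin{prop}\label{prop:integrality}
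Let $t$ be a nonzero element of $\{t_\alpha,t^*_\alpha\}$, and put $\beta=\xi_\alpha/t$.
\begin{enumerate}
\item $\beta$ is $\gamma$ or $2\gamma$. In particular $\beta\in\widehat\Lambda$.
\item $x-s_\alpha x\in\ZZ\beta$ for every $x\in\widehat\Lambda$.
\item $2t\in\ZZ$, and $t\in\ZZ$ unless $t_\alpha=t_\alpha^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Take for $\sigma$ a unitary point of $Z_\alpha$, with $\xi_\alpha(\sigma)=1$ if $t=t_\alpha$ and $\xi_\alpha(\sigma)=-1$ otherwise. Then \eqref{eq:LS} vanishes at $s=0$, so $1\in\mathcal A_i$ for some $i$. Hence \eqref{eq:LS} has a pole at $s=1/i$. By \eqref{eq:mu}, the only pole with $s>0$ is at $s=t/\langle\nu,\xi_\alpha\rangle$. As $\xi_\alpha$ is proportional to $\gamma$, we get $\beta=i\gamma$.

The same factor of \eqref{eq:LS} has a zero at $s_0=2\pi\sqrt{-1}/(i\log q)$ and a pole at $s_0+1/i$. Twisting by $|\nu|^{s_0}$ multiplies $\xi_\alpha$ by $e^{-2\pi\sqrt{-1}t}$, which must be $\pm1$ by \eqref{eq:mu}. If it is $-1$, the position of the pole shows that $t_\alpha=t_\alpha^*$. This proves (3).

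Now apply \eqref{eq:LS} to $G_i$. Its first $L$-factor is nontrivial, so its $\mu$-function has a zero. Thus the nontrivial element of the relative Weyl group of $M$ in $G_i$ exists. Represent it by a Galois-fixed element $w$ of the absolute Weyl group of $G_i$. That group is contained in the absolute Weyl group of $M_\alpha$, so $w$ acts on $\widehat\Lambda$ as $s_\alpha$.

Lift $x\in\widehat\Lambda$ to a cocharacter $\tilde x$ of the maximal torus. Then $\tilde x-w\tilde x$ lies in the coroot lattice of $G_i$, whose image in $\widehat\Lambda$ is contained in $\ZZ i\gamma$. This proves (2). Taking $x=\gamma$ shows that $i$ divides $2$, which completes (1).
\end{proof}

By parts (1) and (3), every $\alpha\in\Sigma$ has one of three types. We define positive integers $n_\alpha,e_\alpha$ and a character $\lambda_\alpha\in\Lambda$ accordingly:
\[
\begin{array}{cl|ccc}
\text{type}&&n_\alpha&\lambda_\alpha&e_\alpha\\ \hline
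\text{(a)}&t_\alpha^*=0&t_\alpha&\xi_\alpha&1\\
\text{(b)}&t_\alpha^*=t_\alpha&2t_\alpha&2\xi_\alpha&1\\
\text{(c)}&2t_\alpha^*=t_\alpha&t_\alpha&\xi_\alpha&2
\end{array}
\]
In type (c), $n_\alpha$ is even. In all cases $Z_\alpha$ and $D_\alpha$ are the zero loci at $z=1$ and $z=q$ of the right side of \eqref{eq:det}, where the second line is used exactly in type (c).

Put $\beta_\alpha=\lambda_\alpha/n_\alpha$. Define coroots by
\[
x-s_\alpha x=\langle x,\lambda_\alpha^\vee\rangle\lambda_\alpha=\langle x,\beta_\alpha^\vee\rangle\beta_\alpha.
\]
The reflection $s_\alpha$ fixes $Z_\alpha=\ker(e_\alpha\lambda_\alpha)$ pointwise, so $\lambda_\alpha^\vee/e_\alpha$ is integral on $\Lambda$. By Proposition~\ref{prop:integrality}(2), applied with $t=t_\alpha/e_\alpha$, the coroot $\beta_\alpha^\vee/e_\alpha$ is integral on $\widehat\Lambda$. Hence, for $\alpha,\alpha'\in\Delta$,
\begin{equation}\label{eq:ab}
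a_{\alpha\alpha'}:=\langle\beta_{\alpha'},\beta_\alpha^\vee\rangle\in e_\alpha\ZZ,\qquad
b_{\alpha\alpha'}:=\langle\lambda_{\alpha'},\lambda_\alpha^\vee\rangle=\frac{n_{\alpha'}}{n_\alpha}a_{\alpha\alpha'}\in e_\alpha\ZZ.
\end{equation}
So $(a_{\alpha\alpha'})$ and $(b_{\alpha\alpha'})$ are both Cartan matrices with the Coxeter diagram of $W_0$.

\begin{lemma}\label{lem:cases}
For each connected component of $\Delta$ there is an integer $d$ such that one of the following holds.
\begin{enumerate}
\item[(i)] No node has type (c), and $n_\alpha=d$ throughout.
\item[(ii)] No node has type (c), and there is a bond of multiplicity $m\in\{2,3\}$. On one side of it $n_\alpha=d$, and on the other $n_\alpha=md$.
\item[(iii)] Exactly one node has type (c). It is either the only node, or an end node attached by a double bond. Moreover $n_\alpha=2d$ throughout.
\end{enumerate}
\end{lemma}

\begin{proof}
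Along a simple bond, $a_{\alpha\alpha'}=b_{\alpha\alpha'}=-1$, so $n_\alpha=n_{\alpha'}$. Along a bond of multiplicity $m$, both numbers lie in $\{-1,-m\}$, so $n_{\alpha'}/n_\alpha\in\{1,m^{\pm1}\}$.

Suppose that $\alpha$ has type (c) and $\alpha'$ is adjacent to it. Then \eqref{eq:ab} forces $a_{\alpha\alpha'}=b_{\alpha\alpha'}=-2$. So the bond is double and $n_\alpha=n_{\alpha'}$. Also $a_{\alpha'\alpha}=-1$, so $\alpha'$ does not have type (c). Since a component has at most one multiple bond, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realization}}
We unfold $\Delta$. Let $\widetilde\Delta$ be the set of pairs $(\alpha,i)$ with $\alpha\in\Delta$ and $i\in\ZZ/n_\alpha$. Define integers $\langle(\alpha',j),(\alpha,i)^\vee\rangle$ as follows.
\begin{itemize}
\item For $\alpha'=\alpha$, the value is $2$ if $j=i$. It is $-1$ if $\alpha$ has type (c) and $j=i+n_\alpha/2$.
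\item For $\alpha'$ adjacent to $\alpha$ and $i\equiv j$ modulo $\gcd(n_\alpha,n_{\alpha'})$, the value is $a_{\alpha\alpha'}$ in case (i) of Lemma~\ref{lem:cases}, and $-1$ in cases (ii) and (iii).
\item All other values are $0$.
\end{itemize}
This is a Cartan matrix of finite type. In case (i), a component of rank $k$ gives $d$ copies of its matrix $(a_{\alpha\alpha'})$. In case (ii) it gives $d$ copies of $A_{2k-1}$, $D_{k+1}$, $E_6$ or $D_4$. In case (iii) it gives $d$ copies of $A_{2k}$. In each case, \eqref{eq:ab} shows that
\begin{equation}\label{eq:sum}
\sum_j\langle(\alpha',j),(\alpha,i)^\vee\rangle=b_{\alpha\alpha'}/e_\alpha.
\end{equation}

Put
\[
\widetilde\Lambda=\big(\Lambda\oplus\ZZ\widetilde\Delta\big)\Big/\Big\langle\lambda_\alpha-\sum_i(\alpha,i):\alpha\in\Delta\Big\rangle.
\]
This is a lattice containing both $\Lambda$ and $\ZZ\widetilde\Delta$. Extend $(\alpha,i)^\vee$ to it by using $\lambda_\alpha^\vee/e_\alpha$ on $\Lambda$; this is consistent by \eqref{eq:sum}. We obtain a based root datum. Let $H$ be the corresponding pinned reductive group.

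Define $\theta$ to be the identity on $\Lambda$ and $(\alpha,i)\mapsto(\alpha,i+1)$ on $\widetilde\Delta$. Let $r\in R$ act by its linear part on $\Lambda$, and by $(\alpha,i)\mapsto(r\alpha,i)$. This makes sense because $R$ permutes the $\mu_\alpha$, and so preserves the types and the $n_\alpha$. These are commuting actions on $H$ by pinned automorphisms.

The quotient $\widetilde\Lambda/\Lambda$ is torsion-free and has no $\theta$-invariants, so $\widetilde\Lambda^\theta=\Lambda$. We may thus identify $T\theta/\!/T$ with $\Omega$, sending $\theta$ to the base point. Moreover $\widetilde\Lambda/\ZZ\widetilde\Delta=\Lambda/\langle\lambda_\alpha\rangle$. So the center $Z(H)$ maps isomorphically onto the subgroup $\bigcap_{\alpha\in\Delta}\ker\lambda_\alpha$ of $\Omega$.

The action of $R$ on $\Omega$ permutes the loci $\ker\lambda_\alpha$. Indeed, in types (a) and (b) this locus is $Z_\alpha$, and in type (c) it is the part of $Z_\alpha$ belonging to the larger of $t_\alpha,t_\alpha^*$. Hence $r$ takes the base point to the image of a unique $z_r\in Z(H)$, and $z_{rr'}=z_r\,r(z_{r'})$.

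Let $C=H\rtimes R$. By this cocycle identity, $\theta(r)=z_r^{-1}r$ extends $\theta$ to an automorphism of $C$. Then $(C,\theta)$ is a parameter datum, and $r\theta r^{-1}=z_r\theta$. So conjugation by $R$ on $T\theta/\!/T$ is the given action on $\Omega$.

The $\theta$-fixed part of the Weyl group of $H$ is generated by the longest elements attached to the orbits in $\widetilde\Delta$. These fix the base point and act on $\Lambda$ as the $s_\alpha$. Thus $N_C(S)/T=W_0\rtimes R=W$. This group acts faithfully on $\Lambda$, so $C_T=T$ and $\Omega_X=\Omega$.

Finally, by \eqref{eq:det}, the two definitions of $Z_\alpha$ and $D_\alpha$ agree for $\alpha\in\Delta$. By $W_0$-equivariance they agree for all $\alpha$. \qed

\medskip
We define $X_\fs$ to be the parameter stack of $(C,\theta)$, and $G_\fs$ to be the unramified group dual to $(H,\theta)$. Changing the base point replaces $\theta$ by $z\theta$ with $z\in Z(H)$, and does not change $X_\fs$.

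\section{Main results}\label{sec:main}

\subsection{Construction and uniqueness of the functor}

\begin{proof}[Proof of Theorem~\ref{thm:B}, apart from parabolic induction]
Identify $\Omega_\fs$ with $\Omega_X$ by $\iota$. Suppose first that $\fP_\fs=\fP_X$. By Theorems~\ref{thm:spectral} and \ref{thm:automorphic}, $\End(\Pi)$ and $\REnd(\CS)$ are the same algebra $\CH$ of operators on $A$. Since $\CS$ is compact, the functor
\begin{equation}\label{eq:functor}
\CF_0(V)=\mathrm{RHom}_G(\Pi,V)\otimes_\CH\CS
\end{equation}
is fully faithful, and $\CF_0(\Pi)=\CS$.

Both $\CF_0(\cW)$ and $\CO_X$ are direct summands of finite sums of copies of $\CS$, the latter by Lemma~\ref{lem:basic}(3). On such objects, $\Hom(-,\CS)$ is a fully faithful functor to left $\CH$-modules. It sends both of them to $A$. So $\CF_0(\cW)\cong\CO_X$, and $\CF_0$ is normalized.

Conversely, let $\CF$ be any normalized functor. Put $\CH=\CH(\fP_\fs)$ and $\CH'=\CH(\fP_X)$. Then $\CF$ induces a homomorphism $f:\CH\to\CH'$ that is the identity on $A$. It also induces an $A$-linear map
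\[
A=\Hom(\cW,\Pi)\to\Hom(\CO_X,\CS)=A,
\]
which is multiplication by some $u\in A$. The natural map
\[
\CH'\otimes_\CH\Hom(V,\Pi)\to\Hom(\CF V,\CS)
\]
is an isomorphism for $V=\Pi$. It is therefore an isomorphism for $V=\cW$, which is a direct summand of a finite sum of copies of $\Pi$.

By Proposition~\ref{prop:rigid}, $\fP_\fs=\fP_X$, the element $u$ is a unit, and $f$ is conjugation by $u$. After modifying the isomorphism $\CF(\Pi)\cong\CS$ by $u$, the map $f$ becomes the identity. Hence $\CF\cong\CF_0$.
\end{proof}

\subsection{Compatibility with parabolic induction}
Assume $\fP_\fs=\fP_X$. Let $Q\supset P$ be a standard parabolic subgroup with Levi factor $L$. Let $S_L\subset S$ be the subtorus whose orbits on $\Omega$ are those of the unramified characters of $L$, and put $C_L=Z_C(S_L)$.

The characters $\lambda_\alpha$ of \S\ref{sec:spec} are positive multiples of the $\xi_\alpha$, as one sees by comparing absolute values on $Z_\alpha$ and $D_\alpha$. So the modulus character of $Q$ gives a cocharacter of $S_L$ that is positive on all positive roots of $H$ outside $C_L$. Thus $C_L\cap H$ is a standard Levi subgroup of $H$, and $(C_L,\theta)$ is a parameter datum. Denote its stack by $X_L$ and its Springer sheaf by $\CS_L$. The group $C_LB$ likewise defines a derived stack $X_Q$, with maps $r_Q:X_Q\to X_L$ and $\pi_Q:X_Q\to X$. In Example~\ref{ex} these are the maps of Conjecture~\ref{conj}.

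The Plancherel data of $X_L$ and of $[M,\sigma]_L$ coincide. Indeed, both consist of the elements of $W$ acting trivially on $S_L$, and the components of $Z$ and $D$ that are stable under $S_L$. So \eqref{eq:functor} defines a functor $\CF_L$. The following statement completes the proof of Theorem~\ref{thm:B}.

\begin{prop}
There is an isomorphism $\CF_0\circ i_{\overline Q}^G\cong(\pi_Q)_*r_Q^*\circ\CF_L$ of functors on $\Rep(L)_{[M,\sigma]}$.
\end{prop}

\begin{proof}
Let $\Pi_L$ be the progenerator for $L$. Induction in stages gives $i_{\overline Q}^G\Pi_L=\Pi$, and base change gives $(\pi_Q)_*r_Q^*\CS_L=\CS$. So both functors send $\Pi_L$ to $\CS$. It remains to compare two homomorphisms $\End(\Pi_L)\to\CH$.

There are natural maps
\[
\Hom_L(\cW_L,V)\to\Hom_G(\cW_G,i_{\overline Q}^GV),\qquad
\Gamma(X_L,\mathcal G)\to\Gamma(X,(\pi_Q)_*r_Q^*\mathcal G).
\]
For $V=\Pi_L$ and $\mathcal G=\CS_L$, they are $A$-linear automorphisms of $A$. Up to conjugation by a unit of $A$, both homomorphisms are therefore the inclusion of one algebra of operators on $A$ in another. The two functors are thus isomorphic.
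\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:B} to the stack $X_\fs$ provided by Theorem~\ref{thm:realization}.
\end{proof}

\subsection{Components of the stack of \texorpdfstring{$L$}{L}-parameters}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Example~\ref{ex}, Langlands compatibility says that $\iota$ matches the two groups $W$ and, for each $\alpha$, the two divisors $D_\alpha\cup D_{-\alpha}$. This certainly holds if $\iota$ is an isomorphism of Plancherel data.

Conversely, suppose that it holds, and take $\nu$ as in \S\ref{sec:red}. On both sides, $D_\alpha$ is obtained by twisting each component of $Z_\alpha$ by $|\nu|^x$ for some real $x>0$. Similarly $D_{-\alpha}$ is obtained with $x<0$. The reflection $s_\alpha$ fixes $Z_\alpha$ pointwise and moves each such twist. So $W$ and $D_\alpha\cup D_{-\alpha}$ determine $Z_\alpha$ and $D_\alpha$ by the same rule on both sides. Hence $\iota$ is an isomorphism of Plancherel data.

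The corollary now follows from Theorem~\ref{thm:B}.
\end{proof}

\end{document}
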